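\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mydef}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{nb}{Note}
\newtheorem*{keywords}{Key Words}
\newtheorem*{subjclass}{2020 AMS Classification}
\newcommand{\V}{\mathcal{V}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\DeclarePairedDelimiter\ceil{\lceil}{\rceil}
\newcommand{\ip}[1]{\langle #1\rangle_\V}
\newcommand{\nm}[1]{\|#1\|_\V}

\title{\bfseries A short proof of the link between mass-conserving Allen--Cahn flow and the MBO scheme on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
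Allen--Cahn flow and the Merriman--Bence--Osher (MBO) scheme on a finite graph are both used to classify data. Budd and Van Gennip (2020) proved that their mass-conserving versions are joined by a semi-discrete scheme. That scheme is the MBO scheme when its time step equals the interface parameter, selects one MBO update as the interface parameter decreases to the time step, and converges to the flow as the time step tends to zero. Their proof rests on the Krein--Milman theorem, strong duality, and the asymptotics of a discrete Duhamel formula.

In this paper, we give a short and self-contained proof of the whole result. The link to the MBO scheme follows from one explicit solution and the equality case of one quadratic identity. Convergence follows by summing the scheme and taking weak limits in a single Hilbert space. A brief additional argument shows that the convergence is of first order.
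\end{abstract}

\begin{keywords}\emph{Allen--Cahn equation, MBO scheme, graph dynamics, mass constraint, double-obstacle potential.}
\end{keywords}

\begin{subjclass}\emph{35R02, 34A60, 65L20, 90C20.}
\end{subjclass}

\section{Introduction}

In this paper, we will reprove the main result of Budd and Van Gennip \cite{BvG}. It concerns a semi-discrete scheme, with time step $\tau$, for mass-conserving Allen--Cahn (AC) flow on a graph, with interface parameter $\varepsilon$. Writing $\lambda:=\tau/\varepsilon$, the result has three parts. First, for $\lambda\leq1$ the scheme is equivalent to an explicitly solvable variational problem, which at $\lambda=1$ is the mass-conserving Merriman--Bence--Osher (MBO) scheme. Next, as $\lambda\uparrow1$ the scheme selects a particular MBO update. Finally, as $\tau\downarrow0$ the iterates and their obstacle terms converge to a solution of the flow.

\subsection{Contributions of this work}

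With theorem numbers as in the May 2020 version of \cite{BvG}, we have:
\begin{itemize}
\item Proved the equivalence of the scheme and the variational problem, and solved both \cite[Theorems 4.3, 4.16, 4.19, and 4.22]{BvG}, without extreme points or duality (Theorems \ref{equiv}, \ref{mbo}, and \ref{nonmbo}).
\item Proved the selection result \cite[Theorem 4.21]{BvG} by a single substitution (Theorem \ref{choice}).
\item Proved the convergence theorem \cite[Theorem 5.6]{BvG}, including every assertion about the obstacle terms, without Duhamel formulae or diagonal arguments (Theorem \ref{conv}).
\item Added a first-order error estimate (Theorem \ref{rate}), which the preceding proofs do not need.
\end{itemize}

Two observations shorten the argument. The first is that the scheme is easier to solve than the variational problem. In \cite{BvG} the minimisers are found by convex optimisation, and an obstacle term is then built for them case by case. We instead write down one solution of the scheme, and show that its obstacle term serves for every minimiser. The second is that the flow is a \emph{linear} equation in the pair formed by the state and the obstacle term. Weak limits therefore pass straight through the summed scheme, and pointwise convergence of the states comes out with no equicontinuity argument.

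We use no result from \cite{BvG}. Beyond linear algebra and Lebesgue integration, the main proof needs only the fact that a bounded sequence in a Hilbert space has a weakly convergent subsequence. We do not revisit the Lyapunov functional or the multi-class models of \cite{BvG}.

\subsection{Background}

Graph AC flow and the graph MBO scheme were introduced as classification methods by Bertozzi and Flenner \cite{BF} and by Merkurjev, Kosti\'c, and Bertozzi \cite{MKB}. The semi-discrete scheme joining them is due to Budd and Van Gennip \cite{Budd}. It was extended to the mass-conserving flow of Rubinstein and Sternberg \cite{RS} in \cite{BvG}, and to fidelity forcing in \cite{BGL}. Conserving mass by moving the MBO threshold goes back to Ruuth and Wetton \cite{RW}; for graphs see Van Gennip \cite{OKMBO} and Kr\"amer and Laux \cite{KL}.

One step of the scheme is a continuous knapsack problem, and the thresholding and clipping formulae for such problems are classical \cite{Dantzig,HKL,Pat}. Verifying a candidate by means of its multiplier is also an old idea, familiar from the Neyman--Pearson lemma and the bathtub principle \cite[Theorem 1.14]{LL}. Our identity \eqref{key} already occurs in the proof of \cite[Theorem 4.3]{BvG}, where it gives one implication; here its equality case gives the rest. The selection as $\lambda\uparrow1$ is an instance of the exact regularisation of linear programmes studied by Mangasarian and Meyer \cite{MM}.

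For $\lambda<1$ the scheme is a close relative of Moreau's catching-up algorithm \cite{Moreau}, for which convergence by compactness is a standard theme; see Cao and Saoud \cite{CS} for a recent treatment. As in \cite{Budd,BvG}, we bound the obstacle terms, take a weak limit, and read off its sign from Ces\`aro means. Lemma \ref{BS} is the usual Hilbert space proof of the Banach--Saks theorem \cite{BS}, combined with the passage through square indices from Rajchman's strong law \cite[\S5.1]{Chung}. Theorem \ref{rate} adapts a known technique for evolution inequalities \cite{Lippold,NSV,BaSc}.

\subsection{Paper outline}

Section \ref{gwork} fixes notation and defines the flow and the two schemes. Section \ref{step} treats a single step, and proves the first two parts of the result. Section \ref{limit} proves the third part, and then the error estimate.

\section{Groundwork}\label{gwork}

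We keep the setting of \cite{BvG}. Let $G$ be a finite, simple, connected graph with vertex set $V$, symmetric weights $\omega_{ij}\geq0$, and degrees $d_i:=\sum_j\omega_{ij}>0$. Let $\V$ be the space of real functions on $V$, and $\V_I$ the subset of those with values in $I\subseteq\mathbb{R}$. We write $\chi_A$ for the indicator of $A\subseteq V$, and $\one:=\chi_V$. For a fixed $r\in[0,1]$, define
\begin{align*}
\ip{u,w}&:=\sum_{i\in V}d_i^ru_iw_i, & (\Delta u)_i&:=d_i^{-r}\sum_{j\in V}\omega_{ij}(u_i-u_j),\\
\M(u)&:=\ip{u,\one}, & Pu&:=u-\frac{\M(u)}{\M(\one)}\one.
\end{align*}
We call $\M(u)$ the \emph{mass} of $u$, so $P$ is the orthogonal projection onto the functions of zero mass.

The Laplacian $\Delta$ is self-adjoint and positive semi-definite, with $\Delta\one=\zero$. Hence $e^{-\tau\Delta}$ fixes $\one$ and preserves mass. For $\tau\geq0$ and large $c$, the matrix $cI-\Delta$ has non-negative entries, and so does $e^{-\tau\Delta}=e^{-c\tau}e^{\tau(cI-\Delta)}$. Thus $e^{-\tau\Delta}$ maps $\V_{[0,1]}$ into itself.

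The double-obstacle potential enters through the set $\B(u)$. This is empty if $u\notin\V_{[0,1]}$, and otherwise consists of the $\beta\in\V$ such that, for all $i\in V$,
\begin{equation}\label{Bdef}
u_i>0\ \Rightarrow\ \beta_i\leq0,\qquad\qquad u_i<1\ \Rightarrow\ \beta_i\geq0.
\end{equation}
It follows at once that
\begin{equation}\label{sign}
\beta_i(\eta_i-u_i)\geq0\qquad\text{for all }\beta\in\B(u),\ \eta\in\V_{[0,1]},\text{ and }i\in V.
\end{equation}

The next three definitions are those of \cite{BvG}, rewritten using $P$.

\begin{mydef}[Mass-conserving AC flow]
Let $\varepsilon>0$. A solution of the flow is a pair of functions $u:[0,\infty)\to\V_{[0,1]}$ and $\beta:[0,\infty)\to\V$, with $u$ continuous and locally $H^1$, such that at a.e.\ $t$
\begin{equation}\label{AC}
\frac{du}{dt}=L(u,\beta):=-\Delta u+\frac1\varepsilon P(u+\beta),\qquad\beta(t)\in\B(u(t)).
\end{equation}
\end{mydef}

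The map $L:\V\times\V\to\V$ is linear. Its values have zero mass, so $\M(u(t))$ is constant.

\begin{mydef}[Mass-conserving semi-discrete scheme]
For $0\leq\tau\leq\varepsilon$ and $\lambda:=\tau/\varepsilon$, a step of the scheme from $u_n\in\V_{[0,1]}$ is any pair $(u_{n+1},\beta_{n+1})$ with
\begin{equation}\label{SD}
u_{n+1}-e^{-\tau\Delta}u_n=\lambda P(u_{n+1}+\beta_{n+1}),\qquad\beta_{n+1}\in\B(u_{n+1}).
\end{equation}
\end{mydef}

\begin{mydef}[Mass-conserving MBO scheme]
An MBO update of $u_n\in\V_{[0,1]}$ is any minimiser of $\eta\mapsto\ip{\one-2e^{-\tau\Delta}u_n,\eta}$ over
\[X:=\{\eta\in\V_{[0,1]}\mid\M(\eta)=\M(u_n)\}.\]
\end{mydef}

\section{The semi-discrete scheme and its link to the MBO scheme}\label{step}

Fix $u_n\in\V_{[0,1]}$, and put $M:=\M(u_n)$ and $v:=e^{-\tau\Delta}u_n\in X$. The variational problem of \cite{BvG} is to minimise over $X$ the function
\[F_\lambda(\eta):=\lambda\ip{\eta,\one-\eta}+\nm{\eta-v}^2.\]

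\begin{nb}
Two cases are trivial. If $\lambda=0$, then \eqref{SD} says that $u_{n+1}=v$, which is the only minimiser of $F_0$. If $u_n\in\{\zero,\one\}$, then $X=\{u_n\}$. In both cases $(v,\zero)$ solves \eqref{SD}, and for $\lambda<1$ formula \eqref{clip} below returns $v$ on taking $\nu=0$, or $\nu=\lambda$ if $u_n=\one$. For the rest of this section we assume that $0<\lambda\leq1$ and $0<M<\M(\one)$.
\end{nb}

\subsection{Solving the scheme}

We first name our candidate solutions. For $\lambda<1$ and $\nu\in\mathbb{R}$, define $w_\nu\in\V_{[0,1]}$ by
\begin{equation}\label{clip}
(w_\nu)_i:=\text{the point of $[0,1]$ nearest to }\frac{v_i-\nu}{1-\lambda}.
\end{equation}
Next, let $\alpha$ be the largest value of $v$ for which $\M(\chi_{\{v\geq\alpha\}})\geq M$. Then $\M(\chi_{\{v>\alpha\}})<M$, so there is a unique $\theta\in(0,1]$ such that
\begin{equation}\label{ustar}
u^*:=\chi_{\{v>\alpha\}}+\theta\chi_{\{v=\alpha\}}\in X.
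\end{equation}

\begin{lem}\label{solve}
A pair $(u,\beta)$ solves \eqref{SD} if and only if $u\in X$, $\beta\in\B(u)$, and
\begin{equation}\label{mult}
\lambda\beta=(1-\lambda)u-v+\nu\one\qquad\text{for some }\nu\in\mathbb{R}.
\end{equation}
Given $u\in X$ and \eqref{mult}, the condition $\beta\in\B(u)$ is equivalent to
\begin{equation}\label{cases}
\begin{cases}
u=w_\nu,&\text{if }\lambda<1,\\
u=0\text{ on }\{v<\nu\}\text{ and }u=1\text{ on }\{v>\nu\},&\text{if }\lambda=1.
\end{cases}
\end{equation}
Moreover, \eqref{SD} has a solution.
\end{lem}

\begin{proof}
We have $y=Pz$ exactly when $\M(y)=0$ and $z-y$ is constant. Taking $y=u-v$ and $z=\lambda(u+\beta)$ gives the first claim. Under \eqref{mult}, condition \eqref{Bdef} says that $(1-\lambda)u_i\leq v_i-\nu$ if $u_i>0$, and that $(1-\lambda)u_i\geq v_i-\nu$ if $u_i<1$. This is \eqref{cases}.

It remains to find $u\in X$ and $\nu$ obeying \eqref{cases}. If $\lambda=1$, take $u=u^*$ and $\nu=\alpha$. If $\lambda<1$, then $w_\nu$ is continuous in $\nu$, with $w_{-1}=\one$ and $w_1=\zero$, so $\M(w_\nu)=M$ for some $\nu$.
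\end{proof}

\begin{thm}[{Cf.\ \cite[Theorems 4.3 and 4.22]{BvG}}]\label{equiv}
A function $u$ solves \eqref{SD}, for some $\beta$, if and only if it minimises $F_\lambda$ over $X$. If $(u,\beta)$ is one solution, then $(\eta,\beta)$ is a solution for every minimiser $\eta$. When $\lambda=1$, the minimisers are exactly the MBO updates of $u_n$.
\end{thm}

\begin{proof}
Let $(u,\beta)$ be any solution; one exists by Lemma \ref{solve}. On $X$, $F_\lambda(\eta)$ differs by a constant from $(1-\lambda)\nm{\eta}^2-2\ip{v,\eta}$. So for $\eta\in X$, by \eqref{mult} and since $\M(\eta-u)=0$,
\begin{equation}\label{key}
F_\lambda(\eta)-F_\lambda(u)=(1-\lambda)\nm{\eta-u}^2+2\lambda\sum_{i\in V}d_i^r\beta_i(\eta_i-u_i).
\end{equation}
Every term on the right is non-negative by \eqref{sign}, so $u$ is a minimiser.

If $\eta$ is also a minimiser, then every term vanishes. Thus $(1-\lambda)\eta=(1-\lambda)u$, so \eqref{mult} holds with $\eta$ in place of $u$. Also $\eta_i=u_i$ wherever $\beta_i\neq0$, so $\beta\in\B(\eta)$. Hence $(\eta,\beta)$ solves \eqref{SD}. Finally, $F_1(\eta)=\ip{\one-2v,\eta}+\nm{v}^2$.
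\end{proof}

\subsection{The minimisers for $\lambda=1$ and for $\lambda<1$}

\begin{thm}[{Cf.\ \cite[Theorem 4.16]{BvG}}]\label{mbo}
The MBO updates of $u_n$ are exactly the $\eta\in X$ which equal $0$ on $\{v<\alpha\}$ and $1$ on $\{v>\alpha\}$. Each solves \eqref{SD} for $\lambda=1$ with $\beta=\alpha\one-v$. The update is unique if and only if $\theta=1$ or $\{v=\alpha\}$ is a single vertex.
\end{thm}

\begin{proof}
Apply Theorem \ref{equiv} to the solution $(u^*,\alpha\one-v)$, and use \eqref{cases} with $\nu=\alpha$. The values of $\eta$ on $\{v=\alpha\}$ are then free in $[0,1]$, subject to having $d_i^r$-weighted average $\theta\in(0,1]$. This determines them precisely in the two stated cases.
\end{proof}

\begin{thm}[{Cf.\ \cite[Theorem 4.19]{BvG}}]\label{nonmbo}
For $\lambda<1$, $F_\lambda$ has a unique minimiser $u^\lambda$ over $X$. It equals $w_\nu$ for every $\nu$ with $\M(w_\nu)=M$, and solves \eqref{SD} with $\beta$ given by \eqref{mult}. Every such $\nu$ lies in $[\lambda\min v,\lambda\max v]\subseteq[0,\lambda]$.
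\end{thm}

\begin{proof}
Uniqueness follows from \eqref{key}, and the formulae from Lemma \ref{solve}. If $\nu<\lambda\min v$, then $(v_i-\nu)/(1-\lambda)>v_i$ for all $i$. So $w_\nu\geq v$, with strict inequality wherever $v_i<1$. As $v\neq\one$, this gives $\M(w_\nu)>M$. In the same way, $\nu>\lambda\max v$ gives $\M(w_\nu)<M$.
\end{proof}

\subsection{The limit $\lambda\uparrow1$}

Here $\tau$, and hence $v$, stays fixed. Let $\delta$ be the least gap between distinct values of $v$, or $\delta:=1$ if $v$ is constant.

\begin{thm}[{Cf.\ \cite[Theorem 4.21]{BvG}}]\label{choice}
For all $\lambda\in(1-\delta,1)$ we have $u^\lambda=u^*$. In particular, $u^\lambda$ converges to the MBO update $u^*$ as $\lambda\uparrow1$.
\end{thm}

\begin{proof}
Take $\nu:=\alpha-(1-\lambda)\theta$. Then
\[\frac{v_i-\nu}{1-\lambda}=\theta+\frac{v_i-\alpha}{1-\lambda}\]
equals $\theta$ if $v_i=\alpha$, exceeds $1$ if $v_i>\alpha$, and is negative if $v_i<\alpha$. So $w_\nu=u^*\in X$, and Theorem \ref{nonmbo} applies.
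\end{proof}

\section{Convergence as the time step tends to zero}\label{limit}

Fix $\varepsilon>0$ and $u_0\in\V_{[0,1]}\setminus\{\zero,\one\}$. For each $\tau\in(0,\varepsilon)$, take any trajectory $(u_k,\beta_k)_{k\geq1}$ of \eqref{SD} starting from $u_0$, and define the step functions
\[U_\tau(t):=u_{\ceil{t/\tau}}\quad(t\geq0),\qquad\qquad B_\tau(t):=\beta_{\ceil{t/\tau}}\quad(t>0).\]
The constants implied by $\bigO$ depend only on $G$, $r$, and $\varepsilon$.

\subsection{Summing the scheme}

\begin{prop}\label{sum}
For all $k\geq1$ we have $\beta_k\in\V_{[-1,1]}$ and
\begin{equation}\label{euler}
u_k-u_{k-1}=\tau L(u_k,\beta_k)+\bigO(\tau^2).
\end{equation}
Consequently, for all $t\geq0$,
\begin{equation}\label{summed}
U_\tau(t)=u_0+\int_0^tL(U_\tau(s),B_\tau(s))\,ds+\bigO\big(\tau(1+t)\big).
\end{equation}
\end{prop}

\begin{proof}
Mass is conserved, so section \ref{step} applies at each step, with $v=e^{-\tau\Delta}u_{k-1}$. By Theorem \ref{nonmbo}, the $\nu$ in \eqref{mult} lies in $[0,\lambda]$. If $(\beta_k)_i>0$, then $(u_k)_i=0$ and $\lambda(\beta_k)_i=\nu-v_i\leq\lambda$. If $(\beta_k)_i<0$, then $(u_k)_i=1$ and $\lambda(\beta_k)_i=1-v_i+\nu-\lambda\geq-\lambda$. This proves the bound.

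Since $e^{-\tau\Delta}=I-\tau\Delta+\bigO(\tau^2)$, the scheme reads
\[u_k-u_{k-1}=-\tau\Delta u_{k-1}+\frac\tau\varepsilon P(u_k+\beta_k)+\bigO(\tau^2).\]
The right-hand side is $\bigO(\tau)$, so we may replace $u_{k-1}$ by $u_k$ in it, giving \eqref{euler}. Now sum over $1\leq k\leq\ceil{t/\tau}$. The resulting integral has a bounded integrand and overshoots $t$ by less than $\tau$, which gives \eqref{summed}.
\end{proof}

\subsection{Passing to the limit}

We work in the Hilbert space $H:=L^2((0,\infty),e^{-t}dt;\V)$. The weight lets us treat all times at once.

\begin{lem}\label{BS}
Let $f_n\rightharpoonup f$ in $H$, where each $f_n$ takes values in $\V_{[-1,1]}$. Then, after passing to a subsequence, $S_N:=\frac1N\sum_{n=1}^Nf_n$ converges to $f$ almost everywhere.
\end{lem}

\begin{proof}
As $g_n:=f_n-f\rightharpoonup0$, we can choose the subsequence term by term so that $|(g_j,g_n)_H|\leq2^{-n}$ for all $j<n$. Expanding the square,
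\[\|S_N-f\|_H^2\leq\frac1{N^2}\Big(N\sup_n\|g_n\|_H^2+2\sum_{n\geq1}n2^{-n}\Big).\]
This is summable along $N=k^2$. So $\sum_k\nm{S_{k^2}(t)-f(t)}^2$ is finite for a.e.\ $t$, and $S_{k^2}\to f$ a.e. For $k^2\leq N<(k+1)^2$, the entries of $S_N$ and $S_{k^2}$ differ by at most $2(N-k^2)/N\leq4/k$.
\end{proof}

\begin{thm}[{Cf.\ \cite[Theorem 5.6]{BvG}}]\label{conv}
Every sequence of time steps decreasing to zero has a subsequence $\tau_n<\varepsilon$ for which there is a solution $(\hat u,\gamma)$ of \eqref{AC}, with $\hat u(0)=u_0$, such that:
\begin{enumerate}
\item[\emph{(i)}] $B_{\tau_n}\to\gamma$ weakly in $L^2_{loc}([0,\infty);\V)$ and weakly* in $L^\infty([0,\infty);\V)$;
\item[\emph{(ii)}] $U_{\tau_n}(t)\to\hat u(t)$ for every $t\geq0$;
\item[\emph{(iii)}] $\frac1N\sum_{n=1}^NB_{\tau_n}(t)\to\gamma(t)$ as $N\to\infty$, for a.e.\ $t\geq0$.
\end{enumerate}
\end{thm}

\begin{proof}
The $U_\tau$ and $B_\tau$ are bounded in $H$. So along a subsequence $U_{\tau_n}\rightharpoonup y$ and $B_{\tau_n}\rightharpoonup\gamma$ in $H$, and by Lemma \ref{BS} we can also arrange (iii). In particular, $\gamma(t)\in\V_{[-1,1]}$ a.e. If $g\in L^2$ has bounded support, then $e^tg\in H$, so $\int\ip{B_{\tau_n}-\gamma,g}\,dt\to0$. Such $g$ are dense in $L^1$, and $B_{\tau_n}-\gamma$ is uniformly bounded, so (i) follows.

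For fixed $t$, the integral in \eqref{summed} is a bounded linear map from $H\times H$ to the finite-dimensional space $\V$. Hence
\[U_{\tau_n}(t)\to\hat u(t):=u_0+\int_0^tL(y(s),\gamma(s))\,ds,\]
which is (ii). By dominated convergence $U_{\tau_n}\to\hat u$ in $H$, and so $y=\hat u$ a.e. Thus $\hat u$ is continuous and locally $H^1$, takes values in $\V_{[0,1]}$, and obeys $\hat u(0)=u_0$ and $d\hat u/dt=L(\hat u,\gamma)$ a.e.

Finally, let $t>0$ be a time at which (iii) holds. If $\hat u_i(t)>0$, then for all large $n$ we have $(U_{\tau_n}(t))_i>0$, and so $(B_{\tau_n}(t))_i\leq0$. Averaging gives $\gamma_i(t)\leq0$. In the same way, $\hat u_i(t)<1$ gives $\gamma_i(t)\geq0$. Hence $\gamma(t)\in\B(\hat u(t))$.
\end{proof}

This completes the proof of the main result of \cite{BvG}.

\begin{nb}
In \cite{BvG}, the weak* convergence in \emph{(i)} is local, and \emph{(iii)} is asserted only along some sequence $N_k\to\infty$.
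\end{nb}

\subsection{Consequences and an error estimate}

Theorem \ref{conv} shows that the flow has a solution from every initial state, since for $u_0\in\{\zero,\one\}$ the constant pair $(u_0,\zero)$ will do. As $d\hat u/dt=L(\hat u,\gamma)$ is bounded, $\hat u$ is Lipschitz on $[0,\infty)$. This recovers \cite[Theorems 3.9 and 5.10]{BvG}. We end by removing the subsequence from (ii), and giving a rate.

\begin{thm}\label{rate}
Let $(u,\beta)$ be any solution of \eqref{AC} with $u(0)=u_0$. For each $T>0$ there is a constant $C_T$, depending only on $G$, $r$, $\varepsilon$, and $T$, such that
\[\nm{U_\tau(t)-u(t)}\leq C_T\tau\qquad\text{for all }t\in[0,T]\text{ and }\tau\in(0,\varepsilon).\]
In particular, $u$ is uniquely determined by $u_0$.
\end{thm}

\begin{proof}
Let $p_k:=(u_k-u_{k-1})/\tau$, which is $\bigO(1)$ and has zero mass. Let $a_k:=\ip{\beta_k,u_{k-1}-u_k}$, which is non-negative by \eqref{sign}. By \eqref{euler}, for $k\geq2$ we have $P(\beta_{k-1}-\beta_k)=\varepsilon(p_{k-1}-p_k)+\bigO(\tau)$. Since $\ip{\beta_{k-1},p_k}\geq0$ by \eqref{sign},
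\begin{align*}
a_k\leq\tau\ip{\beta_{k-1}-\beta_k,p_k}&=\varepsilon\tau\ip{p_{k-1}-p_k,p_k}+\bigO(\tau^2)\\
&\leq\frac{\varepsilon\tau}2\big(\nm{p_{k-1}}^2-\nm{p_k}^2\big)+\bigO(\tau^2).
\end{align*}
As $a_1=\bigO(\tau)$, summing gives $\sum_{k\leq\ceil{T/\tau}}a_k=\bigO(\tau(1+T))$.

Now let $\tilde u$ be the piecewise linear function with $\tilde u(k\tau)=u_k$, so that $\tilde u=U_\tau+\bigO(\tau)$. The difference $z:=\tilde u-u$ has zero mass, and $z(0)=\zero$. At a.e.\ $t\in((k-1)\tau,k\tau)$, \eqref{euler} and two uses of \eqref{sign} give
\[\frac{dz}{dt}=L(z,\beta_k-\beta)+\bigO(\tau),\qquad\ip{\beta_k-\beta,z}\leq\ip{\beta_k,\tilde u-u_k}\leq a_k.\]
Take the inner product of the first relation with $z$, and use $Pz=z$ and $\ip{\Delta z,z}\geq0$. This yields $\frac d{dt}\nm{z}^2\leq C(\nm{z}^2+\tau^2+a_k)$ with $C=\bigO(1)$. So for $t\leq T$, by Gr\"onwall's inequality,
\[\nm{z(t)}^2\leq Ce^{CT}\Big(T\tau^2+\tau\sum_{k\leq\ceil{T/\tau}}a_k\Big)=e^{CT}\,\bigO\big((1+T)\tau^2\big).\qedhere\]
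\end{proof}

\section{Conclusion}

We have proved the link from \cite{BvG} between mass-conserving AC flow and the mass-conserving MBO scheme in full, by two short arguments:
\begin{itemize}
\item For a single step, one explicit solution and the equality case of \eqref{key} identify all of the minimisers, and a substitution gives their limit as $\lambda\uparrow1$.
\item For $\tau\downarrow0$, the summed scheme \eqref{summed} is linear, so one weak limit produces the solution of the flow.
\end{itemize}
The graph entered only through the facts that $\Delta$ is self-adjoint and positive semi-definite, and that $e^{-\tau\Delta}$ preserves mass and $\V_{[0,1]}$. The proofs therefore apply to any operator on $\V$ with these properties.

\end{document}
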